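\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[text={6in,8.5in},centering]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thmA}{Main Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ph}{\varphi}
\newcommand{\epsi}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\fc}[1]{\langle #1\rangle}

\begin{document}
\title{Quantitative PL bordism by resolution of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Manin and Weinberger that a null-bordant PL manifold of bounded geometry, possibly with prescribed singularities, has a filling of bounded geometry and almost linear volume. The filling is built directly, using a fact about simplicial cycles and two local moves. This improves the volume bound from $O(V^{1+\epsi})$ to $V$ times a power of $\log V$. For bordism over a space, the original statement also makes the bound on geometry independent of that space. We show that this clause fails for some classes of singularities, and prove it for all the others.
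\end{abstract}
\maketitle

\section{Introduction}

How many simplices does it take to fill a triangulated manifold which is known to bound? Questions of this kind go back to Gromov \cite{GrPC,GrQHT}, who proposed that for Riemannian manifolds of bounded geometry the filling volume is linear in the volume $V$. This remains open; see \cite{Lim} for a recent account. Chambers, Dotterrer, Manin and Weinberger \cite{CDMW} obtained the bound $O(V^{1+\epsi})$ for every $\epsi>0$, and Manin and Weinberger \cite{MW} obtained the same bound in the PL category.

Here we prove the PL theorem by a short combinatorial construction, which also gives a better estimate. Say that a simplicial complex has \emph{type $L$} if no vertex lies in more than $L$ simplices.

\begin{thm}\label{thm:PL}
A null-bordant triangulated PL $k$-manifold of type $L$ with $V$ top-dimensional simplices is the boundary of a triangulated PL manifold of type $L'$ with at most $CV(\log 2V)^{(k+1)(k+2)/2}$ simplices. The constants $C$ and $L'$ depend only on $k$ and $L$.
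\end{thm}

\subsection{Discussion}
The proof in \cite{MW} is a quantitative version of Thom's method. It embeds the manifold in a sphere of high dimension, using a refinement of the probabilistic theorem of Gromov and Guth \cite{GG}. It then builds a simplicial substitute for the Thom space, applies the quantitative nullhomotopy theorem of \cite{CDMW}, and takes a transverse preimage. A last step is needed to make the local geometry independent of $\epsi$.

Our construction needs no embedding, Thom space or nullhomotopy. Its only estimate concerns ordinary simplicial cycles, and it is proved from scratch. The rest is a resolution of singularities, which uses only basic PL topology.

Both parts have antecedents. The closest to our estimate is Berdnikov's construction \cite{Ber}, from binary trees, of homotopy cones of bounded degree and almost linear size. Lemma \ref{lem:cone} is a variant of his idea. Rounding of chains, which we use to control multiplicities, also plays a central role in \cite{CDMW}. The cycle of links which obstructs a resolution is due to Sullivan \cite{Sul}; see also Cohen \cite{Coh}. Replacing the cone on a link by another filling is a classical move, and it appears in the last step of \cite{MW}. Lim and Weinberger \cite{LW} and Cha and Lim \cite{CL} have turned efficient chains into efficient bordisms, one skeleton at a time, in their work on $\rho$-invariants.

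Like \cite{MW}, we work in any category $\MM$ of PL manifolds with prescribed singularities (see \S\ref{S:sing}), and allow a map to a finite complex $Y$. A \emph{filling} of a simplicial map $f:X\to Y$ is a triangulated $\MM$-manifold whose boundary is the complex $X$, together with a simplicial extension of $f$.

\begin{thmA}
Fix $\MM$, and work with either oriented or unoriented bordism. For all $k$ and $L$ and every finite complex $Y$, there are constants $C$ and $L'$ with the following property. Let $X$ be a closed triangulated $k$-dimensional $\MM$-manifold of type $L$ with $V\geq1$ top-dimensional simplices, and let $f:X\to Y$ be a simplicial map whose class in $\Omega_k^{\MM}(Y)$ is zero. Then $f$ has a filling of type $L'$ with at most
\[CV(\log 2V)^{(k+1)(k+2)/2}\]
simplices.
\end{thmA}

When $Y$ is a point, this gives Theorem \ref{thm:PL} and the first half of the main theorem of \cite{MW}. In general it gives the second half, apart from one clause: in \cite{MW}, the constant $L'$ is asserted to be independent of $Y$. That clause is false for some $\MM$, for a reason unrelated to volume, and we prove it for every $\MM$ for which it is true. Call the bordism theory \emph{uniform} if for all $k$ and $L$ there is an $L^*$ such that every null-bordant simplicial map from a closed $k$-dimensional $\MM$-manifold of type $L$ to any finite complex has a filling of type $L^*$, of whatever size. The clause clearly cannot hold without this.

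\begin{thm}\label{thm:target}\leavevmode
\begin{enumerate}[(a)]
\item If the theory is uniform, then $L'$ in the Main Theorem can be chosen to depend only on $\MM$, $k$ and $L$.
\item The theory is uniform if each group $\Omega_j^{\MM}(\mathrm{pt})$ is the direct sum of a finitely generated group and any number of cyclic $2$-groups.
\item There is a category $\MM$ whose oriented theory is not uniform.
\end{enumerate}
\end{thm}

\subsection{Overview of proof}
We start with a cylinder on $X$ and regard its far end as a singular set of dimension $k$. We then lower the dimension of the singular set until it is empty. When it has dimension $d$, the bordism classes of the links of its $d$-simplices form a cycle $z$, and we do the following.
\begin{enumerate}
\item Fill $z$ in a complex of bounded type, obtained by folding up a cone.
\item Spread this filling over a binary tree, so that its coefficients become bounded.
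\item For each simplex $\tau$ of the resulting chain, attach $\partial\tau*P$, where $P$ represents minus the coefficient of $\tau$. Now the link of every singular $d$-simplex bounds.
\item For each singular $d$-simplex $\sigma$, replace $\sigma*\lk\sigma$ by $\partial\sigma*Q$, where $\partial Q=\lk\sigma$.
\end{enumerate}
Step (1) costs a factor of $(\log 2V)^{d+1}$. The other steps cost constant factors, since the pieces $P$ and $Q$ come from finite lists. The Main Theorem is proved in \S\S\ref{S:cycles}--\ref{S:complete}. Theorem \ref{thm:target} is proved in \S\ref{S:target}.

\subsection{Notation}
Logarithms are to base $2$. We write $*$ for the join, $cP$ for the cone, $SP$ for the suspension, and $K^{(d)}$ for the $d$-skeleton. The empty set counts as a simplex, whose link is the whole complex. A \emph{reduced} cycle is a cycle whose coefficients, if it has dimension $0$, sum to zero. Joins of chains are taken in the augmented chain complex, so that
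\[\partial(\sigma*y)=\partial\sigma*y+(-1)^{\dim\sigma+1}\sigma*\partial y.\]
A product of complexes is given the usual triangulation with no new vertices, determined by orderings of the vertices of the factors. We abbreviate $\Omega_j^{\MM}(Y)$ to $\Omega_j(Y)$ and $\Omega_j^{\MM}(\mathrm{pt})$ to $\Omega_j$.

\section{Examples and corollaries}

\subsection{The standard classes}
The familiar theories are all uniform.

\begin{cor}
The Main Theorem holds with $L'$ independent of $Y$ for unoriented bordism in every category $\MM$, and for oriented bordism of PL manifolds, of pseudomanifolds and of Witt spaces.
\end{cor}
\begin{proof}
We check the hypothesis of Theorem \ref{thm:target}(b). Unoriented bordism groups are vector spaces over $\ZZ/2$. The oriented PL bordism groups are finitely generated \cite{MadMil}. A pseudomanifold of positive dimension bounds its cone, and $\Omega_0$ is cyclic. Each Witt bordism group is $0$, $\ZZ$, or the Witt group of $\mathbb Q$ \cite{Sie}, and the last is a direct sum of $\ZZ$ and groups of order $2$ or $4$.
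\end{proof}

In the category of Theorem \ref{thm:target}(c), by contrast, a class of infinite order is divisible by infinitely many primes, and dividing by $p$ requires a singularity that depends on $p$.

\subsection{Finite generation}
The proof in \cite{MW} relies on Serre's theorem that a simply connected finite complex has finitely generated homotopy groups. Our proof of the Main Theorem needs no such input. Instead it yields the following, as we note at the end of \S\ref{S:complete}.

\begin{cor}\label{cor:fg}
For all $k$ and $L$, the closed $k$-dimensional $\MM$-manifolds of type $L$ generate a finitely generated subgroup of $\Omega_k$.
\end{cor}

\section{Efficient fillings of cycles}\label{S:cycles}

This section carries out steps (1) and (2). No manifolds are involved.

\begin{prop}\label{prop:cycles}
Fix $d\geq0$, $D$, and a finite subset $A$ of an abelian group, and let $G$ be the subgroup generated by $A$. There are constants $C$ and $D'$ and a finite set $A'\subset G$ with the following property. Let $\Sigma$ be a complex of dimension at most $d$ and type $D$ with $N\geq1$ vertices, and let $z$ be a reduced $d$-cycle in $\Sigma$ with coefficients in $A$. Then there is a complex $B\supset\Sigma$ of type $D'$, with at most $CN(\log 2N)^{d+1}$ vertices, in which $z$ bounds a chain with coefficients in $A'$.
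\end{prop}

In the rest of this section, bounds and implied constants depend only on $d$, $D$ and $A$.

\begin{lem}\label{lem:cone}
There is a complex $K\supset\Sigma$ of bounded type in which $z=\partial a$, where $a$ is a sum of $O(N(\log 2N)^{d+1})$ oriented simplices, not necessarily distinct, each with a coefficient in $A$.
\end{lem}
\begin{proof}
Number the vertices of $\Sigma$ from $1$ to $N$, and put $h=\lfloor\log 2N\rfloor$ and $H=(d+1)h$. Realize the cone on $\Sigma$ as
\[\Gamma=\Bigl\{x\in[0,\infty)^N : \supp x\text{ is a simplex of }\Sigma,\ \sum x_v\leq H\Bigr\}.\]
Its \emph{base} is the part where $\sum x_v=H$. Cut $\Gamma$ along all the hyperplanes $x_u+x_{u+1}+\dots+x_v=n$, for $u\leq v$ and $n\in\ZZ$. This gives the standard edgewise subdivision \cite{EG}. It is a triangulation whose vertices are the integer points, and it divides the cone on each $d$-simplex into $H^{d+1}$ simplices.

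The tip $\sum x_v\leq1$ is not subdivided, so we can identify $\Sigma$ with the link of the origin $o$. If $x$ and $y$ are adjacent vertices of $\Gamma$, then
\begin{equation}\label{eq:adj}
\supp x\cup\supp y\text{ is a simplex of }\Sigma,\qquad |x_v-y_v|\leq1\text{ for all }v.
\end{equation}
Hence every vertex other than $o$ has at most $3^{d+1}D$ neighbors, and the subcomplex $\Gamma'$ of simplices not containing $o$ has bounded type.

We now fold a second copy of $\Gamma$. Since $2^h\geq N$, we can give each vertex $v$ of $\Sigma$ an infinite binary sequence $w_v$ whose first $h$ digits determine $v$. The \emph{label} of a vertex $x$ of $\Gamma$ is the following multiset of $d+1$ binary words: take the first $x_v$ digits of $w_v$ for each $v\in\supp x$, and add empty words as needed. Labels have two properties.
\begin{enumerate}[(i)]
\item Given the label of $x$, there are at most $4^{d+1}$ possibilities for the label of a neighbor of $x$. Indeed, by \eqref{eq:adj}, each word stays the same, loses its last digit, or gains a $0$ or a $1$.
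\item At most $D(d+1)!$ vertices of the base have a given label. Indeed, the label of such a vertex $x$ contains a word of length at least $h$, which determines a vertex of $\supp x$. This leaves at most $D$ choices for $\supp x$, and the nonzero coordinates of $x$ are the lengths of the nonempty words in some order.
\end{enumerate}
Regard the labels as new vertices. Let $\ph$ fix the vertices of the base and send every other vertex of $\Gamma$ to its label. The images of the simplices of $\Gamma$ form a complex $\ph(\Gamma)$. In this complex a label has boundedly many neighbors by (i) and (ii), and a vertex of the base has no more neighbors than it had in $\Gamma$. So $K=\Gamma'\cup\ph(\Gamma)$ has bounded type.

Let $\gamma$ be the subdivided cone on $z$, a $(d+1)$-chain in $\Gamma$. Then $\gamma=o*z+\gamma'$ with $\gamma'$ in $\Gamma'$. Since $z$ is a reduced cycle, $\partial(o*z)=z$, and $\partial\gamma$ lies in the base, where $\ph$ is the identity. Therefore
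\[\partial(\ph_*\gamma-\gamma')=\partial\gamma-\partial\gamma'=z.\]
The chain $a=\ph_*\gamma-\gamma'$ has at most $2DNH^{d+1}$ terms.
\end{proof}

Many terms of $a$ may fall on the same simplex. We separate them by repeated halving.

\begin{proof}[Proof of Proposition \ref{prop:cycles}]
Write $G=\ZZ^m\oplus F$ with $F$ finite, and let $|g|$ be the largest absolute value of the integer coordinates of $g$ (zero if $m=0$). A subset of $G$ on which $|g|$ is bounded is finite. For a chain $y=\sum y_\tau\tau$, put $\|y\|=\max|y_\tau|$.

Take $K$ and $a$ from Lemma \ref{lem:cone}, and let $K$ have type $D_1$. Put $a^0=a$. To obtain $a^{i+1}$ from $a^i$, halve the integer coordinates of each coefficient, rounding toward zero, and discard the component in $F$. Then $a^i=0$ for large $i$. The remainder $r^i=a^i-2a^{i+1}$ is supported in $\supp a^i$ and has $\|r^i\|\leq1$. It follows that
\[2\|\partial a^{i+1}\|\leq\|\partial a^i\|+D_1,\]
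and so $\|\partial a^i\|\leq\max(\|z\|,D_1)$ for every $i$.

Let $T$ be the infinite rooted binary tree. The product $T\times K$ has bounded type, and we identify $K$ with its copy over the root. For a vertex $t$ of $T$, let $i(t)$ be its depth and $e_t$ the edge from its parent to $t$. Define a finite chain in $T\times K$ by
\[b=\sum_t t\times r^{i(t)}-\sum_{t\neq\mathrm{root}}e_t\times\partial a^{i(t)}.\]
No $(d+1)$-simplex occurs in two summands, so $\|b\|$ is bounded. As the $\partial a^i$ are cycles, $\partial b$ lies over the vertices of $T$. Its part over a vertex of depth $i>0$ is $\partial r^i+2\partial a^{i+1}-\partial a^i=0$, and its part over the root is $\partial r^0+2\partial a^1=z$. Thus $\partial b=z$.

For $i>0$, a simplex $\tau$ occurs in $a^i$ only if $2^i\leq|a_\tau|$. So the number of simplices in $b$ is at most a constant times
\[\sum_i2^i\,\#\supp a^i\leq\sum_{\tau\in\supp a}(1+2|a_\tau|)=O(N(\log 2N)^{d+1}).\]
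Let $B$ consist of $\Sigma$, the simplices of $b$, and their faces.
\end{proof}

\section{Simplicial resolution of singularities}\label{S:resolve}

This section carries out steps (3) and (4). It contains no estimates.

\subsection{Classes of singularities}\label{S:sing}
We use the axioms of \cite{MW}, which are modeled on \cite[\S IV.3]{BRS}. The category $\MM$ is given by sets $\mathcal L_n$ of finite $(n-1)$-dimensional complexes, with $\mathcal L_0=\{\emptyset\}$. A \emph{closed $n$-dimensional $\MM$-manifold} is a finite complex whose vertex links all lie in $\mathcal L_n$. The requirements are that, for $P\in\mathcal L_n$:
\begin{enumerate}[(M1)]
\item every complex PL homeomorphic to $P$ is in $\mathcal L_n$;
\item $P$ is a closed $(n-1)$-dimensional $\MM$-manifold;
\item $SP\in\mathcal L_{n+1}$;
\item $cP\notin\mathcal L_{n+1}$.
\end{enumerate}
We do not need the optional axiom $\mathcal L_1=\{S^0\}$. By (M1) and (M3), the join of $P\in\mathcal L_n$ with the boundary of an $i$-simplex is in $\mathcal L_{n+i}$.

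In an $n$-dimensional $\MM$-manifold $Q$ with boundary, links may also be PL homeomorphic to cones on members of $\mathcal L_{n-1}$. The points with such links form a closed $\MM$-manifold $\partial Q$. For a vertex $v$ of $\partial Q$, there is a PL homeomorphism
\begin{equation}\label{eq:bdry}
\lk_Qv\cong c(\lk_{\partial Q}v)\quad\text{which is the identity on }\lk_{\partial Q}v.
\end{equation}
As for PL manifolds \cite{RS}, these notions do not depend on the triangulation, boundaries have collars, and one can take products with PL manifolds. The groups $\Omega_j(Y)$ are then defined in the usual way.

Every class in $\Omega_j(Y)$ has a simplicial representative. Moreover, every simplicial map $P\to Y$ representing zero has a filling in which $P$ is a full subcomplex. To see this, attach to any null-bordism a cylinder interpolating between $P$ and a subdivision of $P$, apply relative simplicial approximation \cite{Zee}, and add a collar $P\times[0,1]$.

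An \emph{orientation} of $Q$ is a choice of orientations of its top-dimensional simplices whose sum $\fc Q$ satisfies $\partial\fc Q=\fc{\partial Q}$. The link of an oriented simplex $\sigma$ is oriented so that $\sigma*\fc{\lk\sigma}$ is the sum of the terms of $\fc Q$ containing $\sigma$. We write the proof in the oriented case. For the unoriented case, omit all mention of orientations of manifolds.

\subsection{The obstruction cycle}
Let $X$ be a closed $k$-dimensional $\MM$-manifold, let $f:X\to Y$ be simplicial, and let $-1\leq d\leq k$. Consider a finite complex $W$ with a full subcomplex $\Sigma$ of dimension at most $d$. Call the simplices of $\Sigma$ \emph{singular} and the vertices outside $\Sigma$ \emph{regular}, and let $W_\reg$ be the subcomplex spanned by the regular vertices. We say that $W$ is a \emph{$d$-singular filling} of $f$ if:
\begin{enumerate}[(F1)]
\item $W_\reg$ contains $X\times[0,1]$, and every simplex meeting $X=X\times0$ lies in this collar;
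\item the link of every regular vertex outside $X$ is in $\mathcal L_{k+1}$;
\item $W_\reg$ is equipped with a simplicial map to $Y$ extending $f$;
\item the $(k+1)$-simplices are oriented so that $\partial\fc W-\fc X$ is supported in $\Sigma$.
\end{enumerate}
Nothing is required of the links of singular simplices, which may even be empty. A $(-1)$-singular filling is a filling.

Let $d\geq0$, and let $\sigma$ be a singular $d$-simplex. Every vertex $v$ of $\lk\sigma$ is regular and lies outside $X$. The link of $v$ in $\lk\sigma$ is the link of $\sigma$ in $\lk v$, which is in $\mathcal L_{k-d}$ by (F2) and (M2). So $\lk\sigma$ is a closed $(k-d)$-dimensional $\MM$-manifold. It maps to $Y$ by (F3) and is oriented by (F4). Define
\[z(W)=\sum_\sigma[\lk\sigma]\,\sigma\in C_d(\Sigma;\Omega_{k-d}(Y)).\]

\begin{lem}\label{lem:cycle}
The chain $z(W)$ is a cycle. If $d=0$, its coefficients sum to $[X,f]$.
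\end{lem}
\begin{proof}
Let $\rho$ be a singular $(d-1)$-simplex and $R=\lk\rho$. (If $d=0$, then $\rho=\emptyset$ and $R=W$.) No two singular vertices of $R$ are adjacent, and the link in $R$ of a singular vertex $s$ is $\lk(\rho*s)$. As above, the regular vertices of $R$ outside $X$ have links in $\mathcal L_{k-d+1}$.

Remove from $R$ a small open cone around each singular vertex. What remains is an oriented $\MM$-manifold. It retracts radially to $R\cap W_\reg$, and so maps to $Y$. Its boundary consists of the links $\lk(\rho*s)$ with reversed orientation, together with $X$ if $d=0$. Hence $\sum_s[\lk(\rho*s)]$ is zero if $d>0$, and is $[X,f]$ if $d=0$. For $d>0$, this sum is $(-1)^d$ times the coefficient of $\rho$ in $\partial z(W)$.
\end{proof}

\subsection{The two moves}\label{S:moves}
Suppose that $z(W)=\partial b$ for a chain $b=\sum b_\tau\tau$ in a finite complex $B$ with $B\cap W=\Sigma$.

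\emph{First move.} For each $(d+1)$-simplex $\tau$ of $B$, choose a simplicial representative $P_\tau\to Y$ of $-b_\tau$, using new vertices for each $\tau$. Put
\[W^+=W\cup B^{(d)}\cup\bigcup_\tau\partial\tau*P_\tau,\qquad \fc{W^+}=\fc W+\sum_\tau\partial\tau*\fc{P_\tau}.\]
The link in $W^+$ of a $d$-simplex $\sigma$ of $B$ is
\[\Lambda_\sigma=\lk_W\sigma\sqcup\bigsqcup_{\tau\supset\sigma}\pm P_\tau,\]
where the signs are incidence numbers and $\lk_W\sigma$ is empty if $\sigma$ is not in $\Sigma$. The class of $\Lambda_\sigma$ in $\Omega_{k-d}(Y)$ is the coefficient of $\sigma$ in $z(W)-\partial b$, which is zero.

\emph{Second move.} For each $d$-simplex $\sigma$ of $B$, choose a filling $Q_\sigma\to Y$ in which the boundary $\Lambda_\sigma$ is full, using new interior vertices for each $\sigma$. Form $W'$ from $W^+$ by replacing $\sigma*\Lambda_\sigma$ with $\partial\sigma*Q_\sigma$. That is, delete the simplices containing $\sigma$ and attach $\partial\sigma*Q_\sigma$ along $\partial\sigma*\Lambda_\sigma$.

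\begin{lem}\label{lem:moves}
The complex $W'$ is a $(d-1)$-singular filling of $f$, with singular set $B^{(d-1)}$.
\end{lem}
\begin{proof}
The vertices of $B$ span $B^{(d-1)}$ in $W'$; if $d=0$, they have all been deleted. Neither move changes the collar or the star of a vertex of $X$, so (F1) holds. The complex $W'_\reg$ is the union of $W_\reg$, the $P_\tau$ and the $Q_\sigma$, which gives (F3).

Next we check (F2). The first move leaves the links of the old regular vertices alone, and a vertex $v$ of $P_\tau$ has link $\partial\tau*\lk_{P_\tau}v\in\mathcal L_{k+1}$. In the second move, no deleted or added simplex contains a $d$-simplex of $B$ other than $\sigma$, so we may treat one $\sigma$ at a time. An interior vertex $v$ of $Q_\sigma$ has link $\partial\sigma*\lk_{Q_\sigma}v\in\mathcal L_{k+1}$. For a vertex $v$ of $\Lambda_\sigma$, put $J=\lk_{\Lambda_\sigma}v$. In the link of $v$, the piece $\sigma*J$ is replaced by $\partial\sigma*\lk_{Q_\sigma}v$, and both pieces meet the rest of the link in $\partial\sigma*J$. By \eqref{eq:bdry},
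\[\partial\sigma*\lk_{Q_\sigma}v\cong\partial\sigma*cJ\cong\sigma*J\]
relative to $\partial\sigma*J$. So the link of $v$ keeps its PL type.

Finally, orient $W'$ by
\[\fc{W'}=\fc{W^+}+(-1)^d\sum_\sigma\partial(\sigma*\fc{Q_\sigma}),\]
which replaces each $\sigma*\fc{\Lambda_\sigma}$ by $(-1)^d\partial\sigma*\fc{Q_\sigma}$. Then $\partial\fc{W'}=\partial\fc{W^+}$. The boundary of $\partial\tau*\fc{P_\tau}$ is zero if $d<k$ and a multiple of $\partial\tau$ if $d=k$. So $\partial\fc{W'}-\fc X$ involves only singular vertices, which is (F4).
\end{proof}

\section{Completing the proof}\label{S:complete}

\begin{proof}[Proof of the Main Theorem]
Bounds and implied constants now depend on $\MM$, $k$, $L$ and $Y$. We first fix the pieces to be used in the two moves. For every class in $\Omega_j(Y)$, $j\leq k$, fix a simplicial representative. For every isomorphism class of null-bordant simplicial maps from a closed $j$-dimensional $\MM$-manifold to $Y$, fix a filling with full boundary. For use in \S\ref{S:target}, choose each of these to have the least possible type.

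We construct, for $d=k,k-1,\dots,-1$, a $d$-singular filling $W_d$ of bounded type with $O(V(\log 2V)^{e_d})$ vertices, where $e_k=0$ and $e_{d-1}=e_d+d+1$. To begin, let $W_k=X\times[0,2]$, triangulated in two layers, with singular set $X\times2$ and with the map to $Y$ induced by $f$.

Suppose that $W_d$ has been constructed and $d\geq0$. Its links have bounded size and $Y$ is finite, so there are only finitely many possibilities for the set $A$ of coefficients of $z(W_d)$. By Lemma \ref{lem:cycle} and the hypothesis $[X,f]=0$, the chain $z(W_d)$ is a reduced cycle. Proposition \ref{prop:cycles} therefore gives $z(W_d)=\partial b$ in a complex $B$ of bounded type with $O(V(\log 2V)^{e_d+d+1})$ vertices, where the coefficients of $b$ lie in a fixed finite set.

Apply the two moves, using the fixed pieces, and call the result $W_{d-1}$. It is a $(d-1)$-singular filling by Lemma \ref{lem:moves}. The $P_\tau$ come from a finite list. As $B$ has bounded type, the $\Lambda_\sigma$ then have bounded size, so the $Q_\sigma$ also come from a finite list. Thus each move attaches at most one piece of bounded size for each simplex of $B$, and each vertex lies in boundedly many pieces. So $W_{d-1}$ has bounded type and $O(V(\log 2V)^{e_{d-1}})$ vertices.

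Since $e_{-1}=(k+1)(k+2)/2$, the complex $W_{-1}$ is the required filling.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fg}]
Let $Y$ be a point. The hypothesis $[X]=0$ was used only to pass from $W_0$ to $W_{-1}$, so $W_0$ exists for every $X$ of type $L$. By Lemma \ref{lem:cycle}, $[X]$ is a sum of classes of vertex links of $W_0$, and these links have bounded size.
\end{proof}

\begin{rmk}
The logarithms enter only through Lemma \ref{lem:cone}. A linear bound in Proposition \ref{prop:cycles} would therefore give a linear bound in the Main Theorem, for every $\MM$.
\end{rmk}

\section{Dependence on the target}\label{S:target}

It remains to prove Theorem \ref{thm:target}. In this section, \emph{bounded} means bounded in terms of $\MM$, $k$ and $L$ alone.

\subsection{Uniform theories}
Say that a singular filling has \emph{regular type $E$} if each regular vertex lies in at most $E$ simplices. Since the singular vertices disappear in the end, only this quantity matters for $L'$.

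\begin{lem}\label{lem:regular}
If $W$ has regular type $E$, and all the $P_\tau$ and $Q_\sigma$ have type $E$, then the regular type of $W'$ is bounded in terms of $k$ and $E$.
\end{lem}
\begin{proof}
A regular vertex of $W^+$ lies in at most $2^{d+2}E$ simplices, and hence in at most that many of the $\Lambda_\sigma$. A vertex of $Q_\sigma$ lies in at most $2^{d+1}E$ simplices of $\partial\sigma*Q_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:target}(a)]
We follow the construction of \S\ref{S:complete}. The regular type of $W_k$ is bounded. If $W_d$ has regular type $E$, then the links of its singular $d$-simplices have type $E$. The coefficients of $b$ lie in the group generated by the classes of these links, so they are represented by disjoint unions of such links and their negatives. By our choice of representatives, the $P_\tau$ have type $E$, and hence so do the $\Lambda_\sigma$. By uniformity and our choice of fillings, the type of $Q_\sigma$ is bounded in terms of $\MM$, $k$ and $E$; here we add a collar to make the boundary full. Lemma \ref{lem:regular} completes the induction.
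\end{proof}

\subsection{A criterion for uniformity}
Now volume plays no role, and we use two classical facts. First, $\Omega_*$ is a homology theory \cite[\S IV.3]{BRS}. Second, homology classes can be represented by manifolds at the prime $2$. Precisely, every mod $2$ class of a finite complex is represented by a map from a closed smooth manifold \cite{Thom}. Every mod $2^r$ class is represented by a map from a compact oriented smooth manifold $N$ whose boundary consists of $2^r$ copies of an oriented manifold $N_0$, all mapped in the same way \cite{CF,MS}.

\begin{proof}[Proof of Theorem \ref{thm:target}(b)]
Let $X$ have type $L$, and let $U$ be any filling of $f:X\to Y$. It is enough to find a filling of bounded type of the inclusion $X\to U$. We apply the moves of \S\ref{S:moves} over a point, with $B=U^{(d+1)}$, to build $d$-singular fillings $W_d$ of bounded regular type with singular set $U^{(d)}$. We start from $W_k=X\times[0,2]\cup U^{(k)}$, where $X\times2$ is glued to $\partial U$. The natural simplicial map $W_k\to U$ extends through all the moves: send $P_\tau$ to a vertex of $\tau$, and the interior vertices of $Q_\sigma$ to a vertex of $\sigma$. So $W_{-1}$ will be the filling we want.

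To choose the chains $b$, we refine the obstruction cycle. For a singular filling $W$, let $M(W)$ be the set where the barycentric coordinates of the singular vertices sum to $1/2$. It has a cell $\rho\times\alpha$ for each simplex $\rho*\alpha$ with $\rho\subset\Sigma$ and $\alpha\subset W_\reg$ both nonempty. It is bicollared in $W$, and so is a closed $k$-dimensional $\MM$-manifold by (F2) and (M2). The projections $\rho\times\alpha\to\rho$ give a class $x(W)\in\Omega_k(\Sigma)$. We orient $M(W)$ so that it is $\sigma\times\lk\sigma$ over each singular $d$-simplex $\sigma$. We will maintain the condition
\begin{equation}\label{eq:dies}
x(W_d)\text{ maps to zero in }\Omega_k(U^{(d+1)}).
\end{equation}
It holds for $d=k$, because $x(W_k)=\pm[X]$ and $X=\partial U$.

Assume \eqref{eq:dies} for some $d\geq0$, and put $j=k-d$. The exact sequence of the pair $(U^{(d+1)},U^{(d)})$ reads
\[\Omega_{k+1}(U^{(d+1)})\longrightarrow C_{d+1}(U;\Omega_j)\xrightarrow{\ \delta\ }\Omega_k(U^{(d)})\longrightarrow\Omega_k(U^{(d+1)}),\]
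where $\delta([P]\tau)=[\partial\tau\times P]$. So $x(W_d)=\delta y$ for some chain $y$. Passing to $\Omega_k(U^{(d)},U^{(d-1)})=C_d(U;\Omega_j)$ gives $z(W_d)=\partial y$.

The links defining $z(W_d)$ have bounded type. By Corollary \ref{cor:fg} and the hypothesis, there is a splitting $\Omega_j=G\oplus G'$, depending only on $\MM$, $k$, $L$ and $d$, in which $G$ is finitely generated and contains their classes, and $G'$ is a direct sum of cyclic $2$-groups. Write $y=b+b'$ accordingly. Then $\partial b=z(W_d)$ and $\partial b'=0$.

We claim that $\delta b'=0$. It suffices to treat one cyclic summand of $G'$, generated by a class $[P]$ of order $2^r$. The corresponding component of $b'$ is $[P]$ times a mod $2^r$ cycle in $U^{(d+1)}$. Represent this cycle by a manifold $N$ as above, and choose $Q$ with $\partial Q=2^rP$. Then
\[(N\times P)\cup(N_0\times Q)\]
is a closed $\MM$-manifold over $U^{(d+1)}$ whose image in $C_{d+1}(U;\Omega_j)$ is that component. In the unoriented case $r=1$, and we use $N\times P$ with $N$ closed. The claim follows by exactness. Hence $x(W_d)=\delta b$.

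Now apply the two moves with this $b$ to obtain $W_{d-1}$. Take the $P_\tau$ to be disjoint unions of fixed representatives of generators of $G$ and their negatives. Then the $\Lambda_\sigma$ have bounded type, so the Main Theorem over a point supplies $Q_\sigma$ of bounded type. By Lemma \ref{lem:regular}, $W_{d-1}$ has bounded regular type.

It remains to check \eqref{eq:dies} for $W_{d-1}$ when $d>0$. The first move adds the components $\partial\tau\times P_\tau$ to $M(W_d)$, so $x(W_d^+)=x(W_d)-\delta b=0$. The second replaces each $\sigma\times\Lambda_\sigma$ by $\partial\sigma\times Q_\sigma$. Since $\partial Q_\sigma$ has a collar, we get the same manifold, with a homotopic map to $U^{(d)}$, if we make this replacement over a smaller concentric copy $\sigma_0$ of $\sigma$. Therefore
\[\bigl(M(W_d^+)\times[0,1]\bigr)\cup\bigcup_\sigma\sigma_0\times Q_\sigma\]
is a bordism over $U^{(d)}$ from $M(W_d^+)$ to $M(W_{d-1})$. So $x(W_{d-1})$ maps to zero in $\Omega_k(U^{(d)})$.
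\end{proof}

\subsection{A theory which is not uniform}

\begin{proof}[Proof of Theorem \ref{thm:target}(c)]
Let $p$ range over the primes congruent to $3$ mod $4$, and let $A_p$ be the oriented lens space $L(p,1)$. Since $-1$ is not a square mod $p$, the linking form shows that $A_p$ has no orientation-reversing homeomorphism. So we may define $\lambda(\pm A_p)=\pm1/p$ and $\lambda(S^3)=0$.

Let $\mathcal L_n$ consist of the PL $(n-1)$-spheres for $n\leq3$, and let $\mathcal L_4$ consist of the triangulations of $S^3$ and of the $A_p$. For a closed oriented $4$-dimensional $\MM$-manifold $P$, put $\mu(P)=\sum_v\lambda(\lk v)$. Let $\mathcal L_5$ consist of the connected orientable $P$ with $\mu(P)=0$. For $n\geq6$, let $\mathcal L_n$ consist of all nonempty closed $(n-1)$-dimensional $\MM$-manifolds. Axioms (M1), (M2) and (M4) are immediate. Axiom (M3) holds for $n=4$ because $\mu(SA_p)=0$, and for larger $n$ by induction.

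Let $P_p$ be the disk bundle over $S^2$ of Euler number $p$ with its boundary coned off, oriented so that $\mu(P_p)=1/p$. Let $P$ consist of three copies of $P_3$, so that $\mu(P)=1$. The connected sum of the components of $P$ and of $p$ copies of $-P_p$ lies in $\mathcal L_5$, and so bounds its cone. Thus $[P]=p[P_p]$ in $\Omega_4$.

Fix a product triangulation of $X=S^1\times P$. Let $Y_p$ be a complex obtained by attaching a disk to this $S^1$ with degree $p$, and let $f_p:X\to S^1\subset Y_p$ be the projection. Since $p$ copies of $S^1$ bound an oriented surface in $Y_p$, we have $[X,f_p]=p[S^1\times P_p]=0$ in $\Omega_5(Y_p)$.

Let $W\to Y_p$ be any filling of $f_p$. Consider the rational chains
\[s(W)=\sum_\sigma\lambda(\lk_W\sigma)\,\sigma,\qquad s(X)=\sum_\rho\lambda(\lk_X\rho)\,\rho,\]
where $\sigma$ runs over the triangles of $W$ not in $X$, and $\rho$ over the edges of $X$. Then $\partial s(W)=s(X)$. Indeed, the coefficient in $\partial s(W)$ of an edge $\rho$ not in $X$ is $\mu(\lk_W\rho)=0$. For an edge of $X$, the link $\lk_W\rho$ is a cone on $\lk_X\rho$, and only the cone point can contribute.

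The map $f_p$ sends $s(X)$ to $\pm\fc{S^1}$. If no link in $W$ were homeomorphic to $A_p$, then $s(W)$ would have coefficients in the ring $\ZZ_{(p)}$ of rationals with denominator prime to $p$. But $S^1$ is nonzero in $H_1(Y_p;\ZZ_{(p)})=\ZZ/p$. So every filling of $f_p$ has a link homeomorphic to $A_p$. Only finitely many links occur in complexes of a given type. Hence the least type of a filling of $f_p$ tends to infinity with $p$, although $X$ is fixed.
\end{proof}

\begin{rmk}
In \cite{MW}, independence of $Y$ is obtained in the last step of the proof. That step chooses fillings of certain modified links without showing that they are null-bordant.
\end{rmk}

\end{document}
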